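\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Exact synchronization of dynamics on rapidly evolving complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider networks of oscillators in which each node receives one scalar signal, the sum of its neighbors' outputs with unknown time varying weights. Known adaptive strategies maintain approximate synchronism when the weights change slowly. We introduce a strategy based on the zeros of the output and prove that, if the times between zeros determine the oscillator state, it gives exact synchronization however fast the weights change. The time required does not depend on the size or topology of the network. Convergence is global for nonnegative outputs, and holds from all states with a common output sign for outputs that alternate in sign. We also find a necessary and sufficient condition for a noninvasive strategy to exist, and bound the error caused by noise and by non-identical nodes.
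\end{abstract}

\maketitle

The theory of synchronization of identical systems on networks \cite{PC,BP,Review} usually assumes that each node knows the total strength of its incoming links. In \cite{SO}, Sorrentino and Ott removed this assumption by letting each node adapt a gain, using only the aggregate signal it receives. Their simulations showed that synchronism can be tracked on a slowly evolving network, and can be reached if the adaptive variables are suitably initialized. The scheme has since been realized experimentally \cite{Exp} and extended to noisy, slowly evolving networks \cite{Yuan}. Its local stability was analyzed in \cite{SBCO}, with the weights treated as constant. There it was found that stability restricts the spectrum of the network, and that even slow drift can cause bursts of desynchronization. Consensus algorithms for wireless networks cope with unknown weights by sending a second, reference signal \cite{OTA}. Here we show that exact synchronization is possible with one signal and with no restriction on the speed at which the weights change.

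We use the signal model of \cite{SO,SBCO}. Node $i=1,\dots,N$ has state $x_i\in\mathbf{R}^n$, applies an input $u_i$, and receives a signal $s_i$,
\begin{equation}
\dot x_i=F(x_i)+u_i,\qquad s_i(t)=\sum_j A_{ij}(t)H(x_j(t)). \label{model}
\end{equation}
Here $F$ is $C^1$, the output $H$ is scalar, and the unknown weights $A_{ij}(t)\ge0$, with $A_{ii}=0$, are merely measurable in time. We call the network \emph{admissible} if

(i) $\sum_jA_{ij}(t)\le\bar k$ for a known constant $\bar k$;

(ii) for each $t>0$ there are $a,\delta>0$ and a strongly connected directed graph on the $N$ nodes whose links have weight at least $a$ throughout $(t-\delta,t)$.

\noindent This includes the modulated networks of \cite{SO}, when connected, at any modulation frequency. It also includes switching among strongly connected graphs, with finitely many switches in finite time.

A \emph{strategy} determines $u_i$, which may contain impulses, from the present and past values of $x_i$ and $s_i$. It is \emph{noninvasive} if all $u_i$ vanish identically whenever the nodes of an admissible network start from the same state. This requirement excludes, for example, steering every node to an orbit agreed in advance.

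To motivate our approach, consider moving platforms linked by rapidly fading wireless channels. In synchronism $s_i=(\sum_jA_{ij})H(x_i)$, and the prefactor cannot be tracked. However, the zeros of $s_i$ are unaffected by it. Timing has been used before to overcome channel distortion between a chaotic sender and receiver \cite{CPPM}, and zeros of an aggregate waveform have been used to align clocks \cite{HS}. The difficulty in a network is that, away from synchronism, the zeros of $s_i$ depend on the weights and differ from node to node. We will remove this dependence by making nodes wait for each other, in analogy with the synchronizers of distributed computing \cite{Aw}. We will then recover a common state from the intervals between zeros, borrowing from interspike interval reconstruction \cite{Sauer} and from finite memory observers \cite{Obs}.

Let $\phi_t$ be the flow of $F$. We assume that the zeros of $H$ form a surface of section, in the following sense.

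(S) There are a compact set $K$, a continuous return time $T:K\to[T_0,T_1]$ with $T_0>0$, and constants $c,L>0$ such that, for $p\in K$, the point $P(p)=\phi_{T(p)}(p)$ lies in $K$ and
\begin{equation}
c\min\{\theta,r\}\le|H(\phi_\theta p)|\le L\min\{\theta,r\} \label{S}
\end{equation}
for $0\le\theta\le T(p)$, where $r=T(p)-\theta$.

We call the orbit segment from $p$ to $P(p)$ a \emph{flight}, and its end a \emph{crossing}. The union $\Lambda$ of all flights is the region in which we work, e.g., a trapping region of a chaotic attractor. We take $H$ to be continuous on $\Lambda$ and uniformly Lipschitz along orbits. On each flight $H$ has a fixed sign $\varsigma(p)$, which is locally constant on $K$. We consider two cases: $H$ \emph{alternates}, $\varsigma(Pp)=-\varsigma(p)$, or $H$ is \emph{nonnegative} on $\Lambda$. If orbits from $K$ cross the zero set of a smooth function $h$ transversally and next meet it in $K$, then $H=h$ is of the first kind and $H=|h|$ is of the second.

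The state of node $i$ is described by the starting point of its flight, its age $\theta_i$ along that flight, and the remaining time $r_i>0$. With $c_1=cT_0/(4T_1)$, Eq.~(\ref{S}) gives
\begin{equation}
\begin{aligned}
|H(x_i)|&\le Lr_i &&\text{always},\\
|H(x_i)|&\ge c_1r_i &&\text{if }\theta_i\ge T_0/4 .
\end{aligned}\label{Hr}
\end{equation}

The first part of our strategy is a brake. A node evolves freely while $\theta_i<T_0/4$. For the rest of the flight it obeys
\begin{equation}
\dot x_i=\chi(z_i)F(x_i),\qquad z_i=\frac{s_i}{\kappa H(x_i)},\label{brake}
\end{equation}
where $\kappa=\bar kL/c_1$, and $\chi(z)$ equals $1$ for $z\le1$, $2-z$ for $1\le z\le2$, and $0$ for $z\ge2$. Thus a node slows down along its own orbit when the received signal is too large compared with its own output. The brake of each node switches on at a time fixed by the start of the flight. While all $r_i>0$, the equations for the $\theta_i$ are measurable in $t$ and locally Lipschitz in the $\theta_i$, so the solution is unique.

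\begin{lemma}
If at time $\tau$ all nodes of an admissible network are on flights of the same sign, then all these flights end at the same time, $\tau+\max_ir_i(\tau)$.
\end{lemma}

\pf Let $R=\max_ir_i$. If $r_i=R$ and $\theta_i\ge T_0/4$, then (\ref{Hr}) gives
\begin{equation}
|s_i|\le\bar kLR=\kappa c_1r_i\le\kappa|H(x_i)|. \label{slowest}
\end{equation}
So a node with $r_i=R$ is never slowed, and $\dot R=-1$ almost everywhere until the first crossing. Let $t^*>\tau$ be the time of that crossing, and let $S$ be the set of nodes with $r_i(t^*)=0$.

Suppose that $S$ omits some node. By (ii), there are $i\in S$ and $j\notin S$ with $A_{ij}\ge a>0$ on an interval ending at $t^*$. We have $r_j(t^*)>0$, and also $\theta_j(t^*)>0$ because flights begin unbraked. Hence $|H(x_j)|$ is bounded away from zero near $t^*$. All terms in $s_i$ have the sign of $H(x_i)$, so $z_i\ge a|H(x_j)|/(\kappa|H(x_i)|)$, which tends to infinity as $t\to t^*$. Then $r_i$ is constant and positive on an interval ending at $t^*$, contradicting $i\in S$. So $S$ contains every node, $R(t^*)=0$, and $t^*=\tau+R(\tau)$. \epf

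The weights have dropped out of the conclusion. After a single flight, every node knows the arrival time of the slowest node in the whole network.

The second part of the strategy uses this shared information. Fix an integer $m$ and a forgetting factor $0<\lambda<1$, and define
\begin{equation}
\begin{gathered}
\Theta(q)=\big(T(q),T(Pq),\dots,T(P^{m-1}q)\big),\\
\|\xi\|^2=\sum_{\mu=1}^m\lambda^{2(m-\mu)}\xi_\mu^2 .
\end{gathered}
\end{equation}
Each node numbers its crossings $\ell=0,1,2,\dots$. At a crossing $\ell\ge m$ it forms the vector $\xi$ of the last $m$ time intervals between its crossings, oldest first. It then minimizes the exponentially weighted potential
\begin{equation}
U(q)=\|\xi-\Theta(q)\|^2 \label{pot}
\end{equation}
over those $q\in K$ for which $\varsigma(P^mq)$ is the sign of the flight it is about to begin. Finally, it jumps to $P^mq$. The minimizers form a nonempty compact set, and the node takes the lexicographically first one. We assume that return times determine the state:

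(O) There is $B$ such that, whenever $\varsigma(q)=\varsigma(q')$,
\begin{equation}
|P^mq-P^mq'|\le B\|\Theta(q)-\Theta(q')\|. \label{O}
\end{equation}

\noindent This holds if the delay map $\Theta$ is a smooth embedding of the section, as in delay reconstruction \cite{Sauer,SYC}.

We will use one property of the norm. If $\xi'=(\xi_2,\dots,\xi_m,y)$, then each retained component has its weight multiplied by $\lambda$, so that
\begin{equation}
\|\xi'-\Theta(Pq)\|\le\lambda\|\xi-\Theta(q)\|+|y-T(P^mq)|. \label{shift}
\end{equation}

\begin{theorem}
Assume (S) and (O). The strategy (\ref{brake}), (\ref{pot}) is noninvasive. Take any admissible network and any initial states in $\Lambda$, on flights of the same sign if $H$ alternates. Then
\[
x_1(t)=\dots=x_N(t)\quad\text{for all } t\ge(m+1)T_1 .
\]
After crossing $m$ no node is slowed, and the jump at crossing $\ell>m$ has size at most $2B\sqrt m\,T_1\lambda^{\ell-m}$.
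\end{theorem}

\pf Jumps preserve the sign of the coming flight. Applying Lemma 1 repeatedly, all nodes cross at common times $t_0<t_1<\cdots$, with $t_0\le T_1$ and $T_0\le t_{\ell+1}-t_\ell\le T_1$. At each $t_\ell$ with $\ell\ge m$ they hold the same vector $\xi^\ell$ and choose the same minimizer $q_\ell$. From $t_m\le(m+1)T_1$ on they therefore have the same state, and by (\ref{slowest}) none is slowed. In particular $t_{\ell+1}-t_\ell=T(P^mq_\ell)$ for $\ell\ge m$.

Let $V_\ell=\|\xi^\ell-\Theta(q_\ell)\|$. The point $Pq_\ell$ is a candidate in the next minimization, so (\ref{shift}) gives
\[
V_{\ell+1}\le\|\xi^{\ell+1}-\Theta(Pq_\ell)\|\le\lambda V_\ell .
\]
The jump at $t_{\ell+1}$ goes from $P^m(Pq_\ell)$ to $P^mq_{\ell+1}$. By (\ref{O}) its size is at most $B(V_{\ell+1}+\lambda V_\ell)\le2B\lambda V_\ell$. Since $V_m\le\sqrt m\,T_1$, the stated bound follows.

If all nodes start from the same state, none is ever slowed. Then $\xi^m=\Theta(p)$, where $p$ is the state at $t_0$, and $V_m=0$. By (\ref{O}), $P^mq_m=P^mp$, so there is no jump at $t_m$. There is none later, because all $V_\ell=0$. \epf

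Thus an initially synchronous state is tracked with zero error, and other states become exactly synchronous after $m+1$ crossings. The common motion then obeys $\dot x=F(x)$ up to exponentially small corrections. Neither $N$, nor the spectrum of the network, nor the Lyapunov exponents of $F$ restrict the result. Nothing needs to be known about $A_{ij}(0)$ beyond the bound $\bar k$.

As an example, we take the oscillator used in \cite{SO}, the R\"ossler system
\[
F(x)=\big(-x_2-x_3,\;x_1+\alpha x_2,\;\beta+(x_1-\eta)x_3\big)
\]
with $\alpha,\beta>0$, $H(x)=x_1$, and $\Lambda\subset\{x_3>0\}$. (In this example, subscripts denote components.) In \cite{SO} the input enters only the first equation. Our strategy can be implemented in the same way, without impulses, by exact linearization \cite{Isidori}. The variable $w=x_2-\ln x_3$ satisfies
\[
\dot w=\alpha x_2+\eta-\beta e^{w-x_2}.
\]
For fixed $w$ the right side increases with $x_2$ from $-\infty$ to $\infty$. Moreover, $\ddot w$ is affine in $x_1$, and $d^3w/dt^3$ is affine in the input, both with coefficient $\alpha+\beta/x_3>0$. Hence $(w,\dot w,\ddot w)$ are global coordinates on $\{x_3>0\}$. Polynomial interpolation of $w$ then steers any state onto any nearby or distant orbit in this region, in any prescribed time. On compact sets the input is bounded by a constant times the initial distance.

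Each node now runs the strategy on an internal copy $\hat x$, initially equal to $x$. During the time $T_0/4$ after each crossing no node uses its received signal, and the node steers $x$ onto $\hat x$. At all other times it applies $u=\dot{\hat x}_1+x_2+x_3$, which keeps $x_1=\hat x_1$. The variables $x_2,x_3$ then obey linear equations, so they stay finite, with $x_3>0$. The copies receive the correct signals whenever they use them. Under (S) and (O), the physical states therefore coincide from $t_m+T_0/4$ on, and the input decays like $\lambda^\ell$.

We have not verified (S) and (O) for $H=x_1$ at the parameter values of \cite{SO}. If the output may be chosen, however, both can always be arranged.

\begin{proposition}
Let $K_0$ be a compact part of a surface of section that is mapped into itself by the first return map, with Lipschitz return map and return time. Then, on the region $\Lambda$ swept out by $K_0$, there is a nonnegative scalar $H$ satisfying (S) and (O), with $m=2n$.
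\end{proposition}

\pf Let $y(p)\in[0,1]^n$ be affinely rescaled coordinates of $p\in K_0$. On the orbit from $p$ to its first return, mark $p$ and $n$ further points, separated by the successive time gaps $\delta(2\mu+y_\mu(p))$, $\mu=1,\dots,n$. Take $\delta$ so small that the remaining gap always exceeds $(2n+2)\delta$. Let $K$ be the set of marks, and let $H$ be the time along the orbit to the nearest mark. Then (S) holds with $c=L=1$.

The lengths of the $n+1$ types of gap lie in ranges separated by at least $\delta$. If $\Theta(q)$ and $\Theta(q')$ begin with gaps of different types, then $\|\Theta(q)-\Theta(q')\|\ge\delta\lambda^{m-1}$, and (\ref{O}) holds because $K$ is bounded. Otherwise both vectors contain the gaps $\mu=1,\dots,n$ of one revolution, in the same positions. These gaps determine the starting point $p$ of that revolution affinely, and $P^mq$ is a Lipschitz function of $p$. \epf

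For the classical R\"ossler parameters $\alpha=\beta=0.2$, $\eta=5.7$, a computer-assisted proof shows that the return map to the half plane $\{x_1=0,\ \dot x_1>0\}$ has a compact trapping region \cite{CAPD}. For this system, Proposition 1 and Theorem 1 (with inputs on all three variables) give exact synchronization of every admissible network from all initial states in $\Lambda$, with no unverified hypothesis.

We next ask how far our assumptions can be relaxed. In \cite{SO}, some initial conditions were observed to lead to attractors other than the synchronous one. The following result identifies obstacles that no noninvasive strategy can overcome. Here ``synchronizes'' means that $|x_i(t)-x_j(t)|\to0$ for all $i,j$.

\begin{theorem}
(a) Assume (S). A noninvasive strategy that synchronizes every admissible network, from all the initial states allowed in Theorem 1, exists if and only if the following holds: $|\phi_tp-\phi_tp'|\to0$ whenever $p,p'\in K$ have the same sign and $T(P^\ell p)=T(P^\ell p')$ for all $\ell\ge0$.

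(b) Assume (S) with $H$ alternating. There are an admissible network with Lipschitz weights and initial states in $\Lambda$ from which no noninvasive strategy synchronizes.

(c) Let $\Lambda$ instead be a compact invariant set on which $F\neq0$ and $H\neq0$, with $H$ of class $C^2$. There is $c_2>0$ such that, for every small $\epsilon>0$, some admissible two-node network with $|d\ln A_{ij}/dt|\le\epsilon$ has initial states $O(\epsilon)$ apart for which every noninvasive strategy gives $|x_1(t)-x_2(t)|\ge c_2\epsilon$ at all times.
\end{theorem}

\pf The negative statements rest on one observation. Suppose that free orbits $x_i(t)$ and admissible weights satisfy
\begin{equation}
\sum_jA_{ij}(t)H(x_j(t))=kH(x_i(t)) \label{mask}
\end{equation}
for all $i$ and $t$, with a constant $0<k\le\bar k$. Node $i$ then sees exactly what it would see in the complete network with constant weights $k/(N-1)$ and all nodes started at $x_i(0)$. A noninvasive strategy applies no input there. Hence these free orbits solve (\ref{model}) under any such strategy. For two nodes, (\ref{mask}) holds with
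\begin{equation}
A_{12}=k\frac{H(x_1)}{H(x_2)},\qquad A_{21}=k\frac{H(x_2)}{H(x_1)}. \label{two}
\end{equation}

For necessity in (a), start two nodes at $p$ and $p'$. Their free orbits cross at the same times. By (\ref{S}), $H(x_1)/H(x_2)$ lies in $[c/L,L/c]$ between crossings, and we set it to $1$ at crossings. So (\ref{two}) is admissible with $k=\bar kc/L$, and the free orbits must approach each other.

For sufficiency in (a), keep the brake and replace (\ref{pot}) by the following rule. At a crossing $\ell\ge1$, let $y$ be the duration of the flight just completed, and let $p$ be its starting point. If $y>T_1$, jump to a fixed point $p^*\in K$ of the appropriate sign. If $T(p)<y\le T_1$, pause for a time $T_1$ at age $T_0/4$ of the next flight. Otherwise do nothing. This rule is noninvasive.

Pauses do not affect the proof that crossings are simultaneous, since $\dot R=-1$ outside the pause and the argument at $t^*$ is unchanged. If any node finds $y>T(p)$, it pauses, and the next common interval exceeds $T_1$. All nodes then jump to $p^*$ and remain identical. If no node ever finds $y>T(p)$, all nodes follow free orbits from $t_0$ on, with identical return times. These orbits converge to each other by hypothesis.

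For (b), take an orbit $x(t)$ in $\Lambda$ and put $x_j(t)=x(t+jT_0/4)$, with $(N-1)T_0/4\ge3T_1$. At every time these points sample two complete consecutive flights. Each flight has $|H|\ge cT_0/4$ on an interval of length $T_0/2$. So at least two nodes have $H\ge cT_0/4$ and at least two have $H\le-cT_0/4$, and the nodes do not synchronize. Writing $H_j=H(x_j(t))$, the function $\zeta\mapsto\sum_{j\ne i}e^{\zeta H_j}H_j$ increases from $-\infty$ to $\infty$. It equals $H_i$ at a unique $\zeta_i(t)$, which is bounded, and is Lipschitz by the implicit function theorem. For small $k$ the weights $A_{ij}=ke^{\zeta_iH_j}$, $j\neq i$, are admissible and satisfy (\ref{mask}).

For (c), take an orbit $x_1(t)$, put $x_2(t)=x_1(t+\tau)$, and use (\ref{two}) with small $k$. Since $(\nabla H\cdot F)/H$ is Lipschitz on $\Lambda$, we have $|d\ln A_{ij}/dt|\le C\tau$ for a constant $C>0$. Since $F\ne0$ on $\Lambda$, the distance $|x_1-x_2|$ lies between two positive multiples of $\tau$ when $\tau$ is small. Take $\tau=\epsilon/C$. \epf

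Thus zeros of the output are necessary for exact synchronization, and the sign condition in Theorem 1 cannot simply be dropped. The negative statements use noninvasiveness only on static networks. They therefore also apply to the scheme of \cite{SO} when its gains are initialized to match the constant $k$ in (\ref{mask}). The weights in (b) need not be slow, so (b) does not rule out global convergence on slowly evolving networks.

Finally, we consider noise and non-identical nodes, for alternating $H$. Let (S) and (O) hold for the nominal field $F$, with $T$ Lipschitz. Node $i$ has its own field $F_i$, which satisfies (S) with the same $K$, signs and constants. We assume that its flow $\phi^i$ and return time $T^i$ obey
\[
|T^i(p)-T(p)|\le\Delta,\qquad|\phi^i_\theta p-\phi_\theta p|\le\Delta
\]
for $p\in K$ and $0\le\theta\le T^i(p)$. The node receives $s_i+\nu_i$, where $|\nu_i(t)|\le\rho$. It uses the nominal model in (\ref{pot}), and slows its own field $F_i$ as in (\ref{brake}) with
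\[
z_i=\frac{\varsigma_i(s_i+\nu_i)-\rho}{\kappa|H(x_i)|},
\]
where $\varsigma_i$ is the sign of its flight. Suppose that (i) holds and that the links of a fixed strongly connected graph of diameter $D$ have weights at least $a$. Put
\[
G=\max\Big\{1,\frac{2\kappa L}{ac_1},\frac{2}{ac_1}\Big\},\qquad\Gamma=G+G^2+\dots+G^D .
\]

\begin{theorem}
Let $\Gamma\rho<T_0/4$, and let the nodes start on flights of the same sign with $r_i(0)\ge T_0/2$. Then
\[
\limsup_{t\to\infty}\max_{i,j}|x_i(t)-x_j(t)|\le C(\Delta+\Gamma\rho),
\]
where $C$ does not depend on the network.
\end{theorem}

\pf We first extend Lemma 1. Suppose that at time $\tau$ all flights have the same sign and all $r_i\ge T_0/2$. As in (\ref{slowest}), a node with the largest $r_i$ is not slowed. Let $t^-$ be the time of the first crossing.

Let $j\to i$ be a link of the fixed graph, with $r_i(t^-)<T_0/4$. Let $t'\le t^-$ be the first time at which $r_i$ reaches the value $r_i(t^-)$. Then $t'-\tau>T_0/4$, so all ages exceed $T_0/4$ near $t'$. Node $i$ moves at times arbitrarily close to $t'$ from below, and at those times $z_i<2$. By (\ref{Hr}) and continuity, $ac_1r_j(t')\le2\kappa Lr_i(t')+2\rho$. Since $r_j$ is nonincreasing,
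\[
r_j(t^-)\le G\,[r_i(t^-)+\rho].
\]
We apply this along paths of length at most $D$ that end at the first node to cross. This gives $r_j(t^-)\le\Gamma\rho$ for every $j$.

Nodes that have crossed keep the opposite sign for a time at least $T_0$, and so only reduce $z_i$ at the nodes that have not. The slowest remaining node is therefore still not slowed. The last crossing occurs at $\tau+\max_ir_i(\tau)$, at most $\Gamma\rho$ after the first. At that time all flights again have the same sign, no brake is on, and all $r_i\ge T_0/2$. So the argument repeats.

Let $t_{\ell,i}$ be the time of crossing $\ell$ at node $i$, and let $t_\ell=\max_it_{\ell,i}$. For $\ell\ge m$, let $p_{\ell,i}=P^mq_{\ell,i}$ be the state after the jump. We have shown that
\[
0\le t_\ell-t_{\ell,i}\le\Gamma\rho,\qquad t_{\ell+1}=\max_i\,[t_{\ell,i}+T^i(p_{\ell,i})].
\]
Let $j$ attain this maximum, and put $\epsilon=\Delta+\Gamma\rho$. Then
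\begin{equation}
|t_{\ell+1}-t_\ell-T(p_{\ell,j})|\le\epsilon. \label{lead}
\end{equation}

Form $\xi^\ell$ from the times $t_\ell$. Let $V_\ell$ be the minimum of $\|\xi^\ell-\Theta(q)\|$ over $q$ of the required sign, and put $W_\ell=V_\ell+2\sqrt m\,\epsilon$. Each node's own vector is within $\sqrt m\,\epsilon$ of $\xi^\ell$. Hence $\|\xi^\ell-\Theta(q_{\ell,i})\|\le W_\ell$ for all $i$, even if the nodes select different minimizers. By (\ref{shift}) and (\ref{lead}),
\[
V_{\ell+1}\le\|\xi^{\ell+1}-\Theta(Pq_{\ell,j})\|\le\lambda W_\ell+\epsilon .
\]
It follows that $\limsup W_\ell\le(2\sqrt m+1)\epsilon/(1-\lambda)$.

By (\ref{O}), both $|p_{\ell,i}-p_{\ell,j}|$ and $|p_{\ell+1,i}-P(p_{\ell,j})|$ are $O(W_\ell)$. The time that node $i$ loses by braking during this flight is $t_{\ell+1,i}-t_{\ell,i}-T^i(p_{\ell,i})$. By (\ref{lead}) this is at most $2\epsilon+|T(p_{\ell,j})-T(p_{\ell,i})|=O(W_\ell)$. For $t_\ell\le t<t_{\ell+1,i}$ we thus have $\theta_i=t-t_\ell+O(W_\ell)$, so $x_i(t)$ is within $O(W_\ell)$ of $\phi_{t-t_\ell}(p_{\ell,j})$. For $t_{\ell+1,i}\le t\le t_{\ell+1}$, both points are within $O(W_\ell)$ of $P(p_{\ell,j})$. None of the implied constants involves the network. \epf

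The bound applies to every orbit, so for small noise and mismatch the large bursts reported in \cite{SBCO} cannot persist. The effect of mismatch is independent of the network, while our bound on the effect of noise grows exponentially with its diameter.

In conclusion, we have shown that slow evolution of the network is not needed for synchronization from a single aggregate signal. When the times between zeros of the output determine the state, synchronization can be made exact, in a time that is the same for all admissible networks. We have also determined when a noninvasive strategy exists, and proved robustness to noise and mismatch. Compared with \cite{SO}, our strategy requires more of each node, namely a model of its own dynamics and an upper bound on its total input strength. Like \cite{SO}, we have neglected propagation delays.

\end{document}
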